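\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\smallskip\noindent #1.~\emph{#2.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Short proofs for contact symplectic lifts]{Short proofs for hyperbolic contact symplectic lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
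\subjclass[2020]{32Q45, 32M05, 53D35}
\keywords{holomorphic contact structure; Reeb vector field; Kobayashi hyperbolicity; automorphism group}

\begin{document}

\begin{abstract}
Bracci, McKay and Ugolini proved that a proper Reeb manifold is (complete) contact-hyperbolic exactly when its symplectic quotient is (complete) Kobayashi hyperbolic. They also described all proper Reeb manifolds over a given quotient, and found the most symmetric contact-hyperbolic Reeb $3$-fold.

We give simpler proofs of these three theorems. Hyperbolicity follows by comparison with one Hermitian metric, and completeness from invariance under the Reeb flow. A smooth potential replaces \v{C}ech cohomology. A few Lie brackets replace the classification of hyperbolic surfaces with large automorphism groups. We also repair a gap: a contact-hyperbolic Reeb manifold need not be proper.
\end{abstract}

\maketitle
\tableofcontents

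\section{Introduction}
Our aim is to derive the main results of Bracci, McKay and Ugolini \cite{BMU} from a few classical facts.

Demailly \cite{Dem} adapted the Kobayashi--Royden pseudometric to discs tangent to a holomorphic distribution. For a contact distribution, the resulting pseudodistance can separate points even on $\C^3$, as Forstneri\v{c} \cite{For} discovered. Seo \cite{Seo} studied a version defined by chains of discs, for any bracket generating distribution. The central theorem of \cite{BMU} decides hyperbolicity and completeness when a Reeb flow acts freely and properly: both can be read off from the space of orbits.

That space is symplectic, by a construction due to Boothby and Wang \cite{BW} in the real case and to Foreman \cite{Fore} in the compact complex case. The passage of hyperbolicity from base to total space also has a precursor. It is stated without proof, for the chain pseudodistance on a fibre bundle, in \cite[Proposition~2.8]{Seo}. We use no result of \cite{BMU} or \cite{Seo}.

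\subsection{Statement of the main theorems}
All manifolds are connected, and dimensions of Lie groups are real. A \emph{Reeb manifold} $(M,V,v)$ consists of a complex manifold $M$, a holomorphic contact structure $V$, and a holomorphic vector field $v$ transverse to $V$, whose flow $\Phi_t$, $t\in\C$, is a free action preserving $V$. It is \emph{proper} if this action is proper. We write $\xi$ for the contact form with kernel $V$ and $\xi(v)=1$.

The three theorems below are Theorems~1.1--1.3 of \cite{BMU}.

\begin{theorem}[Contact geometry]\label{thm:contact}
A proper Reeb manifold is a holomorphic principal $\C$-bundle $\pi\colon M\to S$ with connection form $\xi$. The curvature is a $C^\infty$-exact holomorphic symplectic form $\omega$ on $S$. Every $C^\infty$-exact holomorphic symplectic manifold $(S,\omega)$ occurs. The proper Reeb manifolds with quotient $(S,\omega)$, up to isomorphism over the identity of $S$, form an affine space modelled on $H^1(S,\C)$.
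\end{theorem}

We obtain this from a global smooth potential for $\omega$, in the manner of prequantisation \cite{Kos}.

\begin{theorem}[Metric geometry]\label{thm:metric}
A proper Reeb manifold is contact-hyperbolic if and only if $S$ is Kobayashi hyperbolic. It is complete contact-hyperbolic if and only if $S$ is complete Kobayashi hyperbolic.
\end{theorem}

Like \cite{BMU}, we lift discs and use Royden's lower bound for the Kobayashi metric of $S$. The proofs in \cite{BMU} then localise paths or discs in Darboux coordinates and estimate their motion along the fibres, once for hyperbolicity and again for completeness. We need neither estimate. The usual connection metric $\pi^*h+|\xi|^2$ gives hyperbolicity at once. Completeness holds because the flow carries one compact ball to any position along a fibre.

Let $\Aut_VM$ be the group of biholomorphisms of $M$ that preserve $V$.

\begin{theorem}[Automorphism groups]\label{thm:aut}
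For contact-hyperbolic Reeb manifolds of complex dimension $3$, the possible values of $\dim\Aut_VM$ are exactly $2,3,\dots,7$. The value $7$ occurs only for
\[
M=\B^2_{z,w}\times\C_y,\qquad \xi=dy+(1-z)^{-2}dw,\qquad v=\partial_y,
\]
up to isomorphism. Its quotient is $(\B^2,\,2(1-z)^{-3}dz\wedge dw)$.
\end{theorem}

The proof in \cite{BMU} rests on Isaev's classification results (see \cite{Isa}), an analysis of subgroups of the automorphism group of the bidisc, and a table of subalgebras of $\mathfrak{su}(2,1)$. Related proper actions are classified in \cite{IK}. We use none of these. We show that the isotropy group on $S$ cannot contain $-I$, which gives the bound. In the extremal case the brackets of five vector fields produce the Siegel domain directly.

Theorem~\ref{thm:aut} does not assume properness. In \cite[\S3.3]{BMU} properness is said to follow from contact hyperbolicity, but Example~\ref{ex:improper} shows that it does not. Lemma~\ref{lem:proper} supplies it in the one case where it is needed.

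\subsection{Organisation of the paper}
Section~\ref{sec:hyp} recalls the pseudodistance. Sections~\ref{sec:lifts} and~\ref{sec:metric} prove Theorems~\ref{thm:contact} and~\ref{thm:metric}. Section~\ref{sec:aut} pushes automorphisms down to the quotient, and Section~\ref{sec:class} proves Theorem~\ref{thm:aut}.

\section{Contact hyperbolicity}\label{sec:hyp}
This section fixes the definitions and records the standard facts about them that we need.

\subsection{The pseudodistance}
Let $(M,V)$ be a holomorphic contact manifold. A \emph{$V$-disc} is a holomorphic map $\D\to M$ tangent to $V$. A \emph{$V$-path} is a piecewise smooth path tangent to $V$. For $u\in V_p$, put
\[
\kappa_V(u):=\inf\{1/r : r>0,\ \varphi(0)=p,\ \varphi'(0)=ru\text{ for some $V$-disc }\varphi\}.
\]
This function is finite and upper semicontinuous on $V$ \cite[Proposition~1.5]{Dem}. Let $k_V(p,q)$ be the infimum of $\int\kappa_V(\gamma')$ over $V$-paths $\gamma$ from $p$ to $q$. We call $(M,V)$ \emph{(complete) contact-hyperbolic} if $k_V$ is a (complete) distance.

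On a complex manifold $S$, the same formulas with all discs and all paths define $\kappa_S$ and $k_S$. Royden \cite[Theorems~1 and~2]{Roy} proved that $k_S$ is the Kobayashi pseudodistance, and that if it is a distance then $\kappa_S$ is locally bounded below by a Hermitian metric. (The bound is the Cauchy estimate on a fixed small subdisc.) By a partition of unity, a hyperbolic $S$ therefore has a Hermitian metric $h$ with
\begin{equation}\label{eq:royden}
|u|_h\le\kappa_S(u)\qquad\text{for all }u\in TS.
\end{equation}

\subsection{Continuity}
The Chow--Rashevskii theorem \cite[Chapter~2]{Mon} concerns a bracket generating distribution on a Riemannian manifold. It says that the infimum of the lengths of piecewise smooth tangent paths joining two points is a finite continuous function of those points. It applies to $V$, because $d\xi|_V$ takes every complex value for any local contact form $\xi$.

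\begin{lemma}\label{lem:top}
If $k_V$ is a distance, it induces the topology of $M$.
\end{lemma}
\begin{proof}
We follow Barth \cite{Bar}. Being upper semicontinuous and homogeneous, $\kappa_V$ is bounded above by some Hermitian metric. So $k_V$ is finite and continuous, by Chow--Rashevskii and the triangle inequality. Let $B$ be a compact coordinate ball centred at $p$. A $V$-path from $p$ that leaves $B$ has length at least $\min_{\partial B}k_V(p,\cdot)>0$. So $B$ contains a $k_V$-ball about $p$.
\end{proof}

\section{Contact symplectic lifts}\label{sec:lifts}
Here we encode a proper Reeb manifold by one smooth $1$-form on its quotient.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]\leavevmode
\step{1}{The quotient}
A free proper holomorphic $\C$-action defines a holomorphic principal bundle $\pi\colon M\to S$. The flow preserves $V$ and $v$, hence $\xi$, so $\xi$ is a connection form. Cartan's formula gives $\iota_vd\xi=0$. Thus $d\xi=\pi^*\omega$ for a closed holomorphic $2$-form $\omega$, and the contact condition says that $\omega$ is nondegenerate.

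The fibre is contractible, so there is a smooth section $\sigma$. Put $\alpha:=\sigma^*\xi$. The diffeomorphism $(s,y)\mapsto\Phi_y(\sigma(s))$ identifies
\begin{equation}\label{eq:triv}
M=S\times\C,\qquad \xi=dy+\alpha,\qquad d\alpha=\omega.
\end{equation}
In particular $\omega$ is $C^\infty$-exact. This trivialisation need not be holomorphic. However, the $(1,0)$-forms on $M$ are spanned by $\xi$ and those from $S$. So for a smooth map $f$ from a complex manifold to $M$,
\begin{equation}\label{eq:holo}
\text{$f$ is holomorphic if $\pi\circ f$ is and $f^*\xi$ has type $(1,0)$.}
\end{equation}

\step{2}{Reconstruction}
Let $\alpha$ be any smooth complex $1$-form with $d\alpha=\omega$. By the holomorphic and smooth Poincar\'e lemmas, locally $\alpha=\nu+df$ with $\nu$ holomorphic and $f$ smooth. Two such functions $f$ differ by a holomorphic function. So the maps $(s,y)\mapsto(s,y+f(s))$ are the charts of a complex structure on $S\times\C$. Translation in $y$ is a holomorphic action, and $dy+\alpha=d(y+f)+\nu$ is a holomorphic contact form. This is a proper Reeb manifold with quotient $(S,\omega)$.

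\step{3}{Classification}
Replacing $\sigma(s)$ by $\Phi_{f(s)}(\sigma(s))$ replaces $\alpha$ by $\alpha+df$. So $\alpha$ modulo exact forms is an invariant of $M$ over $S$. If two Reeb manifolds have the same invariant, choose sections giving the same $\alpha$. Then \eqref{eq:triv} identifies them, holomorphically by \eqref{eq:holo}. The isomorphism classes are therefore the solutions of $d\alpha=\omega$ modulo exact forms. These form an affine space modelled on $H^1(S,\C)$.
\end{proof}

\section{Hyperbolicity of contact symplectic lifts}\label{sec:metric}
In this section $M$ is a proper Reeb manifold with quotient $S$. We first show that $k_S$ is the quotient of $k_V$ by the flow.

\begin{lemma}\label{lem:lift}
For $u\in V$ we have $\kappa_V(u)=\kappa_S(d\pi(u))$. For $p\in M$ and $s\in S$,
\begin{equation}\label{eq:quot}
k_S(\pi(p),s)=\inf_{\pi(q)=s}k_V(p,q).
\end{equation}
\end{lemma}
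\begin{proof}
By \eqref{eq:triv}, a lift $(f,y)$ of a map $f$ into $S$ is tangent to $V$ exactly when $dy=-f^*\alpha$. If $f$ is a path, we can solve this with any initial value. If $f$ is a holomorphic disc we can too, since $d(f^*\alpha)=f^*\omega=0$, and the lift is holomorphic by \eqref{eq:holo}. So the isomorphism $d\pi\colon V_p\to T_{\pi(p)}S$ matches the velocities of $V$-discs with those of discs. This proves the first claim. It follows that $V$-paths from $p$ correspond to paths from $\pi(p)$ of the same length, which gives \eqref{eq:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]\leavevmode
\step{1}{Hyperbolicity lifts}
Suppose that $S$ is hyperbolic, and take $h$ as in \eqref{eq:royden}. Then
\[
g:=\pi^*h+|\xi|^2
\]
is a Hermitian metric on $M$. For $u\in V$ we have $|u|_g=|d\pi(u)|_h\le\kappa_V(u)$. So $k_V$ is at least the distance of $g$, and separates points.

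\step{2}{Hyperbolicity descends}
Suppose that $k_V$ is a distance. By \eqref{eq:quot}, $k_S(\pi(p),s)$ is the distance from $p$ to the closed set $\pi^{-1}(s)$. By Lemma~\ref{lem:top} it is positive when $s\ne\pi(p)$.

\step{3}{Completeness lifts}
Suppose that $k_S$ is a complete distance, and let $(p_n)$ be Cauchy for $k_V$. Then $\pi(p_n)$ converges, say to $\pi(q)$. By Lemma~\ref{lem:top}, some closed ball $\bar B(q,2r)$ with $r>0$ is compact. The flow acts by isometries, so $\bar B(q',2r)$ is compact for every $q'$ in the fibre of $q$. Choose $m$ with $k_S(\pi(p_m),\pi(q))<r$ and $k_V(p_m,p_n)<r$ for all $n\ge m$. By \eqref{eq:quot}, some such $q'$ has $k_V(p_m,q')<r$. The tail of $(p_n)$ lies in $\bar B(q',2r)$, so $(p_n)$ converges.

\step{4}{Completeness descends}
Suppose that $k_V$ is a complete distance. A Cauchy sequence in $S$ has a subsequence with $k_S(s_n,s_{n+1})<2^{-n}$. By \eqref{eq:quot}, we can successively choose $p_n$ over $s_n$ with $k_V(p_n,p_{n+1})<2^{-n}$. Then $(p_n)$ converges, and hence so does $(s_n)$.
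\end{proof}

\section{Contact automorphisms and symplectomorphisms}\label{sec:aut}
In this section $M$ is a contact-hyperbolic Reeb manifold, not assumed proper.

The biholomorphisms preserving a distance that induces the topology of a complex manifold form a Lie group acting smoothly and properly \cite[Satz~2.5]{Kau}. By Lemma~\ref{lem:top}, $\Aut_VM$ is a closed subgroup of such a group, so it has the same properties. We regard the Lie algebra of a group of biholomorphisms as a real Lie algebra of holomorphic vector fields.

\subsection{Descent to the quotient}
The next two lemmas, with essentially these arguments, appear in \cite{BMU} for proper Reeb manifolds. We need the first without properness.

\begin{lemma}\label{lem:scale}
Each $F\in\Aut_VM$ satisfies $F^*\xi=\lambda\xi$ and $F_*v=\lambda v$ for a constant $\lambda\ne0$.
\end{lemma}
\begin{proof}
Let $f\colon\C\to M$ be holomorphic, and write $f^*\xi=du$. The holomorphic map $\zeta\mapsto\Phi_{-u(\zeta)}(f(\zeta))$ is tangent to $V$. Rescaling $\zeta$ shows that $\kappa_V$ vanishes on its tangent vectors, so it is constant. Thus $f$ is tangent to $v$. Taking $f(t)=F(\Phi_t(p))$ shows that $F_*v$ is everywhere a multiple of $v$.

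Write $F^*\xi=\lambda\xi$ with $\lambda$ a function. Then $0=\iota_vF^*d\xi=(v\lambda)\xi-d\lambda$. Applying $d$ and restricting to $V$ gives $(v\lambda)\,d\xi|_V=0$. So $v\lambda=0$ and $d\lambda=0$. Finally, $\xi(F_*v)=\lambda$.
\end{proof}

Let $\Aut_{\C\omega}S$ be the group of biholomorphisms of $S$ that multiply $\omega$ by a constant.

\begin{lemma}\label{lem:descend}
If $M$ is proper, then $\pi$ induces a morphism $\Aut_VM\to\Aut_{\C\omega}S$ whose kernel is the flow. It is onto if $H^1(S,\C)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:scale}, in the trivialisation \eqref{eq:triv} every automorphism has the form
\[
F(s,y)=(\varphi(s),\lambda y-f(s)),\qquad \varphi^*\alpha-\lambda\alpha=df.
\]
Hence $\varphi^*\omega=\lambda\omega$. If $\varphi$ is the identity, then $\lambda=1$ and $f$ is constant. Conversely, if $\varphi^*\omega=\lambda\omega$ and $H^1(S,\C)=0$, we can solve for $f$. The resulting $F$ is holomorphic by \eqref{eq:holo}.
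\end{proof}

\subsection{Properness}
The Reeb flow need not be closed in $\Aut_VM$.

\begin{example}\label{ex:improper}
Give $(\D\setminus\{0\})\times\D\times\C$ the contact form $\xi=dy-w\,dz$. Let $M$ be its quotient by the group generated by
\[
(z,w,y)\mapsto(e^{i\theta}z,e^{-i\theta}w,y+1),\qquad\theta/\pi\notin\mathbb Q.
\]
The flow of $\partial_y$ acts freely on $M$. At integer times it rotates $z$ and $w$, so it is not proper. But $M$ is contact-hyperbolic. Indeed, let $h$ be half the product Poincar\'e metric in $z,w$. Then $h+|\xi|^2$ descends to $M$. Since discs lift to the covering space, the Schwarz lemma shows that this metric bounds $\kappa_V$ from below.
\end{example}

\begin{lemma}\label{lem:proper}
Let $G$ be the identity component of $\Aut_VM$. If $\dim_\C M=3$ and $\dim G\ge7$, then $G$ is transitive and $M$ is proper.
\end{lemma}
\begin{proof}
Transitivity is a dimension count of the kind used by Kaup \cite{Kau}. The isotropy group $G_p$ is compact, so it acts faithfully on $T_pM=\C v\oplus V_p$. Its scalar $\lambda$ on $v$ is its determinant on $V_p$. So $G_p$ embeds in the unitary group $U(2)$ of some Hermitian product on $V_p$.

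The tangent space to the orbit of $p$ is $\C v\oplus E$, where $E\subseteq V_p$ is an invariant real subspace, say of dimension $e$. Suppose that $e<4$, and take a unit vector in $V_p$ orthogonal to $E$ for the real inner product. Its $G_p$-orbit has dimension at most $3-e$, and its stabiliser lies in $U(1)$. So $\dim G\le(2+e)+(4-e)=6$. This is excluded, so all orbits are open and $G$ is transitive.

As $G$ acts properly, it remains to show that $t\mapsto\Phi_t$ is a proper map $\C\to G$. By Lemma~\ref{lem:scale}, $[v,X]$ is a constant multiple of $v$ for each $X$ in the Lie algebra of $G$. Hence $\Phi_t^*X=X+t[v,X]$. If some $[v,X]\ne0$, then $\Ad\Phi_t\to\infty$ as $t\to\infty$, and we are done.

Otherwise $G$ preserves $v$ and $\xi$, and the flow is central. Let $X$ be in the Lie algebra of the centre. The function $\xi(X)$ is $G$-invariant, so it is a constant $t$. Then $X-tv$ is a section of $V$ preserving $\xi$. By Cartan's formula it lies in the kernel of $d\xi$, so it vanishes. Thus $t\mapsto\Phi_t$ is an isomorphism onto the identity component of the centre, which is closed.
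\end{proof}

\section{Classification in dimension three}\label{sec:class}
We now identify the quotient when the group is large, and then realise every dimension.

\subsection{Homogeneous symplectic surfaces}
An \emph{entire curve} is a nonconstant holomorphic map from $\C$. A Kobayashi hyperbolic manifold has none.

\begin{lemma}\label{lem:commute}
Let $X,X'$ be $\R$-complete holomorphic vector fields on a manifold without entire curves. If $X'(p)=iX(p)\ne0$ at some point $p$, then $[X,X']\ne0$.
\end{lemma}
\begin{proof}
If they commute, their flows preserve both fields. Then $X'=iX$ along the map $s+it\mapsto\exp(sX)\exp(tX')p$, which is therefore an entire curve.
\end{proof}

Our model, as in \cite{BMU}, is the Siegel domain $\Ha^2:=\{\Re z>|w|^2\}$. It is preserved by the connected $5$-dimensional group $P$ of affine maps
\[
(z,w)\mapsto(|a|^2z+2\bar baw+|b|^2+ic,\ aw+b),\qquad a\in\C^*,\ b\in\C,\ c\in\R.
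\]
Such a map multiplies $\Re z-|w|^2$ by $|a|^2$, and $dz\wedge dw$ by $|a|^2a$.

\begin{proposition}\label{prop:surface}
Let $(S,\omega)$ be a holomorphic symplectic surface without entire curves. Let $G$ be a connected Lie group acting faithfully and transitively on $S$ by elements of $\Aut_{\C\omega}S$, with compact isotropy. If $\dim G\ge5$, then $\dim G=5$ and $(S,\omega)\cong(\Ha^2,dz\wedge dw)$.
\end{proposition}
\begin{proof}
Fix $p\in S$ and a $G$-invariant Hermitian metric, which is complete by homogeneity. The identity component $K$ of the isotropy group of $p$ embeds in $U(2)$ through its action on $T_pS$. Its dimension is $\dim G-4\ge1$.

\step{1}{The group $K$ does not contain $-I$}
If it did, every $G$-invariant tensor of odd degree would vanish. Apply this to the Levi-Civita derivatives of the complex structure and of the curvature tensor: the metric is K\"ahler and locally symmetric. Apply it also to $d\log|\omega|$, which is invariant because $G$ rescales $\omega$ by constants. Then $|\omega|$ is constant, so the Ricci form $i\partial\bar\partial\log|\omega|^2$ vanishes.

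A simply connected symmetric space is a product of a Euclidean space and of Einstein spaces with nonzero Ricci curvature \cite[Chapter~7]{Bes}. So $S$ is flat. Being complete and K\"ahler, it is covered by $\C^2$, and so has entire curves, a contradiction.

\step{2}{The group $K$ is a circle fixing a line}
A compact connected subgroup of $U(2)$ of dimension greater than $1$ contains a maximal torus or equals $SU(2)$, so it contains $-I$. Hence $K$ is a circle and $\dim G=5$.

Write $K=\{\operatorname{diag}(e^{im\theta},e^{in\theta})\}$ with $m,n$ coprime, and let $R$ be its generating vector field. By Step~1, $m$ and $n$ are not both odd; say $m$ is even and $n$ is odd. For $X$ in the Lie algebra $\g$ of $G$, define the constant $\dv X$ by $\mathcal L_X\omega=(\dv X)\omega$. It vanishes on brackets, whereas $\dv R=i(m+n)\ne0$.

Split $\g=\R R\oplus\m_1\oplus\m_2$ invariantly under $K$, so that evaluation at $p$ identifies $\m_1,\m_2$ with the two complex axes of $T_pS$. Choose a basis $Y_1,Y_2$ of $\m_2$ with $Y_2(p)=iY_1(p)$, and put
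\[
T:=[Y_1,Y_2].
\]
By Lemma~\ref{lem:commute}, $T\ne0$. Since $\dv T=0$, we have $T\notin\R R$, so $T(p)\ne0$. The group $K$ rotates $\m_2$, so it fixes $T$, and hence $T(p)$. Therefore $m=0$, the vector $T(p)$ lies in the first axis, and we may take $n=1$. Then
\begin{equation}\label{eq:R}
[R,T]=0,\qquad[R,Y_1]=-Y_2,\qquad[R,Y_2]=Y_1.
\end{equation}

\step{3}{The remaining brackets}
The centraliser of $R$ is $\z=\R R\oplus\m_1$, and $\m_2=[R,\g]$. For $X\in\z$, the operator $\ad X$ commutes with $\ad R$. So it preserves $\m_2$, and acts there as $\mu(X)+\nu(X)\ad R$ with $\mu(X),\nu(X)\in\R$. The Jacobi identity gives $[X,T]=2\mu(X)T$.

Take $A\in\z$ with $A(p)=iT(p)$. By Lemma~\ref{lem:commute}, $\mu(A)\ne0$, so $T$ is a multiple of $[A,T]$. The operators $\ad A$ and $\ad T$ commute on $\m_2$, so $\ad T$ vanishes there. Replacing $A$ by $(\nu(A)R-A)/\mu(A)$, we get
\begin{equation}\label{eq:A}
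[T,Y_j]=0,\qquad[A,Y_j]=-Y_j,\qquad[A,T]=-2T.
\end{equation}
Now $A(p)$ is a nonzero real multiple of $iT(p)$, and $R,A,T,Y_1,Y_2$ is a basis of $\g$.

\step{4}{Coordinates}
Consider the holomorphic vector fields $Y=\frac12(Y_1-iY_2)$ and $Y'=\frac12(Y_1+iY_2)$. They satisfy $Y(p)=Y_1(p)$ and $Y'(p)=0$. The fields $T$ and $Y$ commute and are independent over $\C$ at $p$. So there are holomorphic coordinates near $p$ with
\[
\partial_z=\tfrac i4T,\qquad\partial_w=Y.
\]
Then $A(p)=2x\,\partial_z$ for a real $x\ne0$. Translate the coordinates so that $p=(x,0)$.

Near $p$, a holomorphic vector field is determined by its value at $p$ and its brackets with $\partial_z$ and $\partial_w$. From \eqref{eq:R}, \eqref{eq:A} and $[Y,Y']=\frac i2T=2\partial_z$, we read off $Y'=2w\partial_z$ and
\begin{gather*}
R=iw\partial_w,\qquad A=2z\partial_z+w\partial_w,\qquad T=-4i\partial_z,\\
Y_1=\partial_w+2w\partial_z,\qquad Y_2=i\partial_w-2iw\partial_z.
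\end{gather*}
These fields span the Lie algebra of $P$. Since $T,Y_1,Y_2$ are brackets, they preserve $\omega$. So do $\partial_z$ and $\partial_w$, and therefore $\omega=C\,dz\wedge dw$ for a constant $C\ne0$.

\step{5}{Globalisation}
The $P$-orbit of $o:=(x,0)\in\C^2$ is
\[
\Omega=\{x(\Re z-|w|^2)>0\},
\]
which is diffeomorphic to $\R^4$. The simply connected group with Lie algebra $\g$ acts transitively on both $\Omega$ and $S$. The isotropy groups of $o$ and $p$ both have Lie algebra $\R R$. That of $o$ is connected, because $\Omega$ is simply connected. So there is an equivariant covering map $F\colon\Omega\to S$ with $F(o)=p$. Near $o$ it is the inverse of our chart. By equivariance it is holomorphic everywhere, and then $F^*\omega=C\,dz\wedge dw$ everywhere.

If $x<0$, then $\Omega$ contains the line $\{z=x\}$, which gives an entire curve in $S$. So $x>0$ and $\Omega=\Ha^2$. A deck transformation of $F$ preserves every field of $\g$, hence $\partial_z$, $\partial_w$ and $A$. It is thus a translation preserving $2z\partial_z+w\partial_w$, that is, the identity. So $F$ is a biholomorphism. Composing with an element of $P$ makes $C=1$.
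\end{proof}

\subsection{Three dimensional contact manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:aut}]\leavevmode
\step{1}{The bounds and the extremal case}
The flow gives $\dim\Aut_VM\ge2$. Suppose that the identity component $G$ has dimension at least $7$. By Lemma~\ref{lem:proper}, $G$ is transitive and $M$ is proper. By Theorem~\ref{thm:metric}, the quotient $S$ has no entire curves. By Lemma~\ref{lem:descend}, $G/\C$ acts faithfully and transitively on $S$, by elements of $\Aut_{\C\omega}S$. Its isotropy group at $\pi(p)$ is the image of $G_p$, so it is compact. Proposition~\ref{prop:surface} gives $\dim G=7$ and $(S,\omega)\cong(\Ha^2,dz\wedge dw)$.

The Cayley transform
\[
\B^2\to\Ha^2,\qquad(z,w)\mapsto\Bigl(\frac{1+z}{1-z},\frac{w}{1-z}\Bigr),
\]
pulls $dz\wedge dw$ back to $2(1-z)^{-3}dz\wedge dw=d\bigl((1-z)^{-2}dw\bigr)$. So $M$ and the model in the theorem have isomorphic quotients. As $H^1(\B^2,\C)=0$, they are isomorphic by Theorem~\ref{thm:contact}.

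\step{2}{Every dimension occurs}
Let $S\subset\C^2$ be a hyperbolic convex domain, and give $M=S\times\C$ the contact form $dy-w\,dz$. Then $\omega=dz\wedge dw$, and $\Aut_{\C\omega}S$ consists of the automorphisms with constant Jacobian. By Theorem~\ref{thm:metric} and Lemma~\ref{lem:descend}, $M$ is contact-hyperbolic and
\[
\dim\Aut_VM=2+\dim\Aut_{\C\omega}S.
\]
For $S=\Ha^2$ the group $\Aut_{\C\omega}S$ contains $P$. By Step~1, the dimension of $\Aut_VM$ is then exactly $7$.

Now take $S=D_1\times D_2$, where each $D_j$ is a square, a disc or a half-plane. This is biholomorphic to the bidisc, so the product maps $(f_1(z),f_2(w))$ have index $2$ in its automorphism group. Such a map has constant Jacobian exactly when $f_1$ and $f_2$ are affine. The complex affine automorphism groups of a square, a disc and a half-plane have dimensions $0$, $1$ and $2$. So $\dim\Aut_VM$ takes each of the values $2,3,4,5,6$.
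\end{proof}

\end{document}
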